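\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\Rhat}{\widehat{\mathbb{R}}}
\newcommand{\Rn}{\mathcal{R}(n)}
\newcommand{\Mn}{\mathcal{M}(n)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Marked domains and rational Ahlfors functions]{Marked circle domains, rational maps and Ahlfors functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


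\begin{abstract}
We give a short proof of a theorem of Fortier Bourque and Younsi: the coefficient body for Bell representations is a trivial torus bundle over the moduli space of $n$-connected domains, equivariantly and with the rational Ahlfors functions as a constant section. We first trivialize the bundle using angles on circle domains. The Ahlfors section is then continuous because it is the unique maximizer of a continuous function on each fiber. No convergence theorem for Ahlfors functions, Grunsky maps or Bell representations is needed, and neither is Carath\'eodory kernel convergence.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq 1$, and write $\DD$ for the unit disk and $\TT$ for the unit circle. Call a domain $X\subset\Sph$ \textit{admissible} if it contains $\infty$ and its boundary consists of $n$ disjoint analytic Jordan curves, labelled $E_1,\dots,E_n$. An \textit{isomorphism} of admissible domains is a conformal bijection $g$ which fixes $\infty$, satisfies $g(z)/z\to1$ there, and respects the labels. Such a map extends across the boundary by reflection. The isomorphism classes form the moduli space $\Mn$, whose topology is recalled in section 2.

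To $(a,b)\in\CC^n\times\CC^n$ we attach
$$
R_{a,b}(z):=\sum_{j=1}^n\frac{a_j}{z-b_j}\qquad\text{and}\qquad \Omega_{a,b}:=R_{a,b}^{-1}(\DD).
$$
The \textit{coefficient body} $\Rn$ consists of the pairs with $\sum_j b_j=0$ for which $\Omega_{a,b}$ is a domain bounded by $n$ disjoint analytic Jordan curves. Each curve then surrounds one pole $b_j$ and receives the label $j$. Taking the class of $\Omega_{a,b}$ defines a map $P:\Rn\to\Mn$. Each fiber $P^{-1}(\sigma)$ contains exactly one point $(a,b)$ for which $R_{a,b}$ is the Ahlfors function of $\Omega_{a,b}$ (see section 6), and this point is denoted by $A(\sigma)$.

The symmetric group $\Sigma_n$ acts on $\Rn$, $\Mn$ and $\TT^n$ by permuting indices. Put $\pi(\sigma,\beta):=\sigma$ and $\iota(\sigma):=(\sigma,(1,\dots,1))$ for $\sigma\in\Mn$ and $\beta\in\TT^n$. Our purpose is to give a simple proof of the main result of Fortier Bourque and Younsi in \cite{FBY1}.

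\begin{maintheorem}
There exists a $\Sigma_n$-equivariant homeomorphism $H$ from $\Rn$ onto $\Mn\times\TT^n$ such that $\pi\circ H=P$ and $H\circ A=\iota$.
\end{maintheorem}

In other words, both triangles below commute:
$$
\begin{tikzcd}
\Rn \arrow{r}{H} \arrow[swap]{dr}{P} & \Mn\times\TT^n \arrow{d}{\pi}\\
& \Mn
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
\Rn \arrow{r}{H} & \Mn\times\TT^n \\
& \Mn \arrow[swap]{u}{\iota} \arrow{ul}{A}
\end{tikzcd}
$$

Jeong and Taniguchi had earlier shown that every admissible domain is conformally equivalent to a sublevel set of a rational map of degree $n$ \cite{JT1}, and had determined the homotopy type of the coefficient body \cite{JT2}. In \cite{FBY1}, the Ahlfors function is built into the definition of $H$, and the continuity of $H^{-1}$ is followed along a chain: from the domain to its Ahlfors function, then to $n$ boundary points, then to a Grunsky map, and finally to a rational map. Each link needs its own convergence theorem, and these occupy most of sections 2 to 7 of that paper.

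We make two changes. First, we locate a boundary point by its angle on a circle domain, and we prove continuity in the direction leaving $\Rn$. In that direction only univalent functions have to converge, and the critical values of $R_{a,b}$ provide a collar of definite width across which they can be reflected. This gives a trivialization $\Phi$ which makes no reference to Ahlfors functions. Second, $A(\sigma)$ is the only point of the torus $P^{-1}(\sigma)$ where $\Re\sum_j a_j$ is maximal, so the continuity of $A$ is now automatic. Rotating each fiber turns $\Phi$ into $H$.

The remaining ideas are not new. The correspondence between $\Rn$ and domains with marked boundary points, the extremal description of $A(\sigma)$ and the appeal to invariance of domain all appear in \cite{FBY1}. The correspondence rests on two known theorems, which we prove in full in sections 4 and 5. Beyond basic function theory and topology, we quote only the uniformization theorem in genus zero, Riemann's inequality, invariance of domain, and the classical theorems of Koebe and Ahlfors which serve to define the topology of $\Mn$ and the map $A$.

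Section 2 sets up coordinates for marked domains. In section 3 we define $\Phi$ and show that it is continuous. Sections 4 and 5 show that it is bijective, and section 6 completes the proof of Theorem \ref{main}.

\section{Koebe representations}

A univalent function on a domain containing $\infty$ will be called \textit{normalized} if it has the form $z+O(1/z)$ near $\infty$. We use the circle domain theorem in the following form \cite[Section 15.7]{CON}.

\begin{theorem}[Koebe]\label{koebe}
An admissible domain $X$ carries exactly one normalized univalent function $h$ whose image is the complement of $n$ disjoint closed round disks.
\end{theorem}

We call $h$ the \textit{Koebe map} of $X$. Let $c_j$ and $r_j$ be the center and radius of the circle $h(E_j)$. By uniqueness, two admissible domains are isomorphic precisely when their Koebe images, with their labels, differ by a translation. The numbers
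\begin{equation}\label{coordinates}
c_j-\frac1n\sum_{i=1}^n c_i\quad\text{and}\quad r_j\qquad(1\leq j\leq n)
\end{equation}
therefore identify $\Mn$ with an open subset of a real vector space of dimension $3n-2$. As in \cite{FBY1}, this defines the topology of $\Mn$.

A \textit{marking} of $X$ is a choice of one point $\alpha_j$ on each curve $E_j$. The \textit{direction} of $\alpha_j$ is
\begin{equation}\label{direction}
\beta_j:=\frac{h(\alpha_j)-c_j}{r_j}\in\TT.
\end{equation}
Directions are preserved by isomorphisms, and each direction is taken once on $E_j$. Thus $\Mn\times\TT^n$ is the set of isomorphism classes of marked admissible domains.

The next fact is classical.

\begin{lemma}\label{compact}
Every sequence of normalized univalent functions $h_k$ on a fixed domain $U\ni\infty$ has a subsequence converging locally uniformly to a normalized univalent function.
\end{lemma}

\begin{proof}
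Choose $L>0$ with $\{|z|\geq L\}\subset U$. By the exterior form of the one-quarter theorem, the image of $\{|z|>L\}$ under $h_k$ contains $\{|w|>2L\}$. Injectivity gives $|h_k|\leq 2L$ on $U\cap\{|z|\leq L\}$. Hence $|h_k(z)-z|\leq 3L$ on that set, and on the rest of $U$ by the maximum principle. The theorems of Montel and Hurwitz finish the proof.
\end{proof}

\section{Rational maps}

Let $\Delta:=\Sph\setminus\DD$. We begin with a known description of $\Rn$; compare \cite[Lemma 2.1]{FBY2}.

\begin{lemma}\label{critical}
A pair $(a,b)$ with $\sum_j b_j=0$ lies in $\Rn$ if and only if $R:=R_{a,b}$ has degree $n$ and no critical value in $\Delta$.
\end{lemma}

\begin{proof}
If $(a,b)\in\Rn$, then $R^{-1}(\Delta)$ has $n$ components, each compact and relatively open. Since $R$ is an open map, the image of each component is open and closed in $\Delta$, and so is all of $\Delta$. Every point of $\Delta$ thus has $n$ distinct preimages. As $\deg R\leq n$, the degree is $n$ and these preimages are simple.

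For the converse, take $\rho\in(0,1)$ larger than the modulus of every critical value. Over the disk $\Delta_\rho:=\{w\in\Sph:|w|>\rho\}$, the map $R$ is an unbranched covering. It therefore has $n$ univalent inverse branches
$$
\phi_j:\Delta_\rho\to\CC,\qquad \phi_j(\infty)=b_j,
$$
with disjoint images. For any $t>\rho$, the set $\{|R|<t\}$ is the complement of the $n$ disjoint closed Jordan domains $\phi_j(\{|w|\geq t\})$. So it is connected and bounded by $n$ disjoint analytic Jordan curves. Take $t=1$.
\end{proof}

Having degree $n$ is an open condition on $(a,b)$, and where it holds, both the map $R_{a,b}$ (in the uniform spherical metric) and its critical values vary continuously. Consequently, $\Rn$ is an open subset of a real vector space of dimension $4n-2$.

We keep the notation $\phi_j$ for the inverse branches. The $j$-th boundary curve of $\Omega_{a,b}$ is $\phi_j(\TT)$, and $\phi_j(1)$ is its only point where $R_{a,b}=1$.

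\begin{definition}
The map $\Phi=(P,B):\Rn\to\Mn\times\TT^n$ sends $(a,b)$ to the class of $\Omega_{a,b}$ marked at $\phi_1(1),\dots,\phi_n(1)$. Thus $B(a,b)$ lists the directions of these points.
\end{definition}

Permuting the pairs $(a_j,b_j)$ only permutes the labels, so $\Phi$ is $\Sigma_n$-equivariant. The following theorem is the only place where we take limits of functions on varying domains. As in \cite[Theorem 3.4]{FBY1}, the limit is recognized by the uniqueness of Koebe maps.

\begin{theorem}\label{continuous}
The map $\Phi$ is continuous.
\end{theorem}

\begin{proof}
Let $(a^k,b^k)\to(a,b)$ in $\Rn$. It suffices to find a subsequence along which $\Phi(a^k,b^k)\to\Phi(a,b)$. Denote the corresponding rational maps by $R_k$ and $R$, and their inverse branches by $\phi_j^k$ and $\phi_j$. Fix $\rho\in(0,1)$ larger than the moduli of the critical values of all these maps.

For large $k$ we have $|R_k|<\rho$ on a fixed neighborhood of $\infty$, so the $\phi_j^k$ are uniformly bounded on $\Delta_\rho$. Any subsequential limit of $(\phi_j^k)_k$ is an inverse branch of $R$ sending $\infty$ to $b_j$. Hence $\phi_j^k\to\phi_j$ locally uniformly on $\Delta_\rho$.

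Let $h_k$ be the Koebe map of $\{|R_k|<1\}$, and let $J_j^k$ be the inversion in the circle $C_j^k:=h_k(\phi_j^k(\TT))$. By the reflection principle, the formula
$$
h_k\big(\phi_j^k(w)\big):=J_j^k\Big(h_k\big(\phi_j^k(1/\overline w)\big)\Big),\qquad 1<|w|<1/\rho,
$$
continues $h_k$ analytically to $\{|R_k|<1/\rho\}$. The continuation is still univalent, because it sends the $j$-th added collar injectively into the open disk bounded by $C_j^k$.

Fix $t\in(1,1/\rho)$. The domain $U:=\{|R|<t\}$ contains the closure of $\Omega_{a,b}$, and it lies in $\{|R_k|<1/\rho\}$ for large $k$. By Lemma \ref{compact}, we may assume that $h_k$ converges locally uniformly on $U$ to a normalized univalent function $h$. Then
\begin{equation}\label{uniform}
h_k\circ\phi_j^k\to h\circ\phi_j\quad\text{uniformly on }\TT.
\end{equation}
In particular, the circles $C_j^k$ stay bounded, and we may also assume that their centers and radii have limits $c_j$ and $r_j$. By \eqref{uniform}, the Jordan curve $h(\phi_j(\TT))$ lies in $\{|z-c_j|=r_j\}$. So $r_j>0$ and the curve is this whole circle. Thus $h(\Omega_{a,b})$ contains $\infty$ and is bounded by $n$ disjoint circles, which means that $h$ restricts to the Koebe map of $\Omega_{a,b}$. The centers, the radii and the points $h_k(\phi_j^k(1))$ all converge to their counterparts for $(a,b)$, and hence so do the coordinates \eqref{coordinates} and \eqref{direction}.
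\end{proof}

\section{Bell representations}

A \textit{Grunsky map} on an admissible domain $X$ is a proper holomorphic map $f:X\to\DD$ of degree $n$ that vanishes at $\infty$. By reflection, $f$ extends holomorphically across $\partial X$. It has no critical point there, since $|f|<1$ on the side of $X$. Each $E_j$ therefore covers $\TT$, and as the $n$ covering degrees add up to $n$, each map $f:E_j\to\TT$ is a bijection.

Existence in the next theorem goes back to Jeong and Taniguchi \cite{JT1}, and uniqueness to Fortier Bourque and Younsi. We follow the gluing argument of \cite[Theorem 2.2]{FBY2}.

\begin{theorem}\label{bell}
For every Grunsky map $f$ on an admissible domain $X$, there is exactly one way to write $f=R_{a,b}\circ g$ with $(a,b)\in\Rn$ and $g:X\to\Omega_{a,b}$ an isomorphism.
\end{theorem}

\begin{proof}
Attach a copy $D_j$ of $\Delta$ to each curve $E_j$, identifying $z\in E_j$ with $f(z)\in\partial D_j$. The result is a topological sphere $Y$. Extend $f$ to $Y$ by the identity on each $D_j$. The extension is a local homeomorphism along the seams, and using it as a chart there makes $Y$ a Riemann surface. On $Y$, the function $f$ is meromorphic, with one simple pole $p_j$ in each $D_j$ and no others.

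By the uniformization theorem, there is a biholomorphism $G:Y\to\Sph$, unique up to a M\"obius transformation. Exactly one choice satisfies
\begin{equation}\label{normalization}
G(z)/z\to1\ \text{ as $z\to\infty$ in $X$},\qquad \sum_{j=1}^n G(p_j)=0.
\end{equation}
The rational map $f\circ G^{-1}$ vanishes at $\infty$ and has simple poles at the points $b_j:=G(p_j)$, so it equals $R_{a,b}$ for some $a$. Moreover, $\Omega_{a,b}=G(X)$ and $G(E_j)$ surrounds $b_j$. Hence $(a,b)\in\Rn$, and we can take $g:=G|_X$.

Given any factorization $f=R_{a,b}\circ g$ as in the statement, extend $g$ to $Y$ by using the inverse branch $\phi_j$ of $R_{a,b}$ on $D_j$. The pieces agree along the seams, so by Morera's theorem we obtain a biholomorphism $Y\to\Sph$. It satisfies \eqref{normalization}, so it is $G$. This determines $g$, the poles $b_j=G(p_j)$ and the map $R_{a,b}=f\circ G^{-1}$.
\end{proof}

\section{Grunsky maps}

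The next theorem is due to Bieberbach and Grunsky; see \cite{BK} for a proof by harmonic functions. The argument on the double given here is familiar in the theory of real algebraic curves; see \cite[Proposition 4.1]{GAB} and \cite[Section 4]{KS}. It uses Riemann's inequality \cite[\S16]{FOR}: on a compact Riemann surface of genus $q$, the meromorphic functions with at most simple poles at $n$ given points, and no other poles, form a complex vector space of dimension at least $n-q+1$.

\begin{theorem}\label{grunsky}
On an admissible domain $X$ marked at $\alpha_1,\dots,\alpha_n$, exactly one Grunsky map takes the value $1$ at every $\alpha_j$.
\end{theorem}

\begin{proof}
Glue $\overline X$ to its mirror image along $\partial X$. This gives a compact Riemann surface $S$ of genus $n-1$ with an antiholomorphic involution $z\mapsto z^*$ fixing $\partial X$ pointwise. Let $W$ be the space of meromorphic functions on $S$ with at most simple poles at the $\alpha_j$ and no other poles. The formula $\psi^*(z):=\overline{\psi(z^*)}$ defines a conjugate-linear involution of $W$. Its fixed space $V$ satisfies $\dim_\RR V=\dim_\CC W\geq2$, and the functions in $V$ map $\partial X$ into $\Rhat:=\RR\cup\{\infty\}$.

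Let $\psi\in V$ be non-constant, with $m$ poles, so that its degree is $m$. If $\alpha_j$ is a pole, then $\psi$ runs from one end of $\RR$ to the other along $E_j\setminus\{\alpha_j\}$, and $\psi(E_j)=\Rhat$. The $m$ curves containing a pole thus already supply $m$ preimages of each point of $\Rhat$, and there can be no others. Since $\psi(\partial X)\subset\Rhat$, we conclude that
\begin{equation}\label{separating}
m=n\qquad\text{and}\qquad\psi^{-1}(\Rhat)=\partial X.
\end{equation}
In particular, $\psi$ does not vanish at the point $\infty\in X$. The real-linear map $V\to\CC$ given by $\psi\mapsto\psi(\infty)$ is therefore injective, and hence bijective as $\dim_\RR V\geq2$.

Let $\psi$ be the element of $V$ with $\psi(\infty)=i$. It is not constant, so by \eqref{separating} it has a pole at every $\alpha_j$, and it maps $X$ into the upper half-plane and the mirror image of $X$ into the lower one. Hence $f:=(\psi-i)/(\psi+i)$ is a Grunsky map with $f(\alpha_j)=1$ for all $j$. Conversely, for any such Grunsky map $f$, the function $i(1+f)/(1-f)$ extends by reflection to an element of $V$ with value $i$ at $\infty$, which must be $\psi$.
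\end{proof}

Recall the theorem of invariance of domain: a continuous injection between manifolds without boundary of the same dimension is open.

\begin{corollary}\label{trivial}
The map $\Phi:\Rn\to\Mn\times\TT^n$ is a homeomorphism.
\end{corollary}

\begin{proof}
Represent $(\sigma,\beta)$ by a domain $X$ marked at $\alpha_1,\dots,\alpha_n$. The equation $\Phi(a,b)=(\sigma,\beta)$ says that there is an isomorphism $g:X\to\Omega_{a,b}$ for which the Grunsky map $R_{a,b}\circ g$ equals $1$ at every $\alpha_j$. By Theorems \ref{grunsky} and \ref{bell}, it has exactly one solution. So $\Phi$ is a bijection between manifolds of dimension $4n-2$. It is continuous by Theorem \ref{continuous}, and therefore open.
\end{proof}

\section{Rational Ahlfors functions}

For $f$ holomorphic and vanishing at $\infty$, write $f'(\infty):=\lim_{z\to\infty}zf(z)$. The Ahlfors function is defined by the following theorem \cite{AHL}; for the uniqueness, see also \cite{FIS}.

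\begin{theorem}[Ahlfors]\label{ahlfors}
Let $X$ be admissible. The quantity $\Re f'(\infty)$ has exactly one maximizer among the holomorphic maps $f:X\to\DD$ with $f(\infty)=0$. This maximizer, the \emph{Ahlfors function} of $X$, is a Grunsky map.
\end{theorem}

Let $X$ represent $\sigma\in\Mn$. Precomposition with an isomorphism preserves derivatives at $\infty$, and thus preserves Ahlfors functions. So if $(a,b)\in P^{-1}(\sigma)$ and $g:X\to\Omega_{a,b}$ is an isomorphism, then $R_{a,b}$ is the Ahlfors function of $\Omega_{a,b}$ exactly when $R_{a,b}\circ g$ is that of $X$. By Theorems \ref{ahlfors} and \ref{bell}, this happens for exactly one point of $P^{-1}(\sigma)$, which is $A(\sigma)$ by definition. Since $(R_{a,b}\circ g)'(\infty)=\sum_j a_j$, we obtain:
\begin{equation}\label{maximum}
A(\sigma)\text{ is the unique maximizer of } s(a,b):=\Re\sum_{j=1}^n a_j\text{ on }P^{-1}(\sigma).
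\end{equation}
As $s$ is $\Sigma_n$-invariant and $P$ is equivariant, it follows that $A$ is equivariant. Its continuity is an instance of Berge's maximum theorem \cite[Chapter VI]{BER}, whose short proof we include.

\begin{lemma}\label{section}
The map $\tau:=B\circ A:\Mn\to\TT^n$ is continuous.
\end{lemma}

\begin{proof}
By Corollary \ref{trivial}, the function $u:=s\circ\Phi^{-1}$ is continuous on $\Mn\times\TT^n$. By \eqref{maximum}, $\tau(\sigma)$ is the unique maximizer of $u(\sigma,\cdot)$. Let $\sigma_k\to\sigma$, and let $\beta$ be a limit point of the sequence $\tau(\sigma_k)$. Passing to the limit in
$$
u(\sigma_k,\tau(\sigma_k))\geq u(\sigma_k,\tau(\sigma))
$$
along a subsequence gives $u(\sigma,\beta)\geq u(\sigma,\tau(\sigma))$, so that $\beta=\tau(\sigma)$. Since $\TT^n$ is compact, $\tau(\sigma_k)\to\tau(\sigma)$.
\end{proof}

\begin{theorem}\label{main}
There exists a $\Sigma_n$-equivariant homeomorphism $H$ from $\Rn$ onto $\Mn\times\TT^n$ such that $\pi\circ H=P$ and $H\circ A=\iota$.
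\end{theorem}

\begin{proof}
Regard $\TT^n$ as a group under coordinatewise multiplication, and set
$$
T(\sigma,\beta):=\big(\sigma,\tau(\sigma)^{-1}\beta\big),\qquad H:=T\circ\Phi.
$$
By Lemma \ref{section}, $T$ is a homeomorphism of $\Mn\times\TT^n$, with inverse $(\sigma,\beta)\mapsto(\sigma,\tau(\sigma)\beta)$. So $H$ is a homeomorphism by Corollary \ref{trivial}. It is equivariant because $\Phi$ and $\tau$ are. Finally, $\pi\circ H=\pi\circ\Phi=P$ and $H(A(\sigma))=T(\sigma,\tau(\sigma))=\iota(\sigma)$.
\end{proof}

The consequences drawn in \cite{FBY1} follow at once: $P$ is open, its fibers are $n$-tori, and $A$ embeds $\Mn$ as a closed subset of $\Rn$.

\begin{remark}
The particular map used in \cite{FBY1} is
$$
H_0(a,b):=\big(P(a,b),(f(\phi_1(1)),\dots,f(\phi_n(1)))\big),
$$
where $f$ is the Ahlfors function of $\Omega_{a,b}$. Our argument shows that it too is a homeomorphism. For $w\in\TT^n$, let $B(a,b;w)$ list the directions of the points $\phi_j(w_j)$. This is jointly continuous, since the convergence in \eqref{uniform} is uniform. Hence $\Theta(\sigma,w):=(\sigma,B(A(\sigma);w))$ is a continuous bijection of the manifold $\Mn\times\TT^n$ onto itself, and so a homeomorphism. As isomorphisms preserve directions and Ahlfors functions, $H_0=\Theta^{-1}\circ\Phi$.
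\end{remark}

\begin{remark}
By equivariance, $\Rn/\Sigma_n$ is homeomorphic to the quotient of $\Mn\times\TT^n$ by the diagonal action. The action on $\Mn$ is free, so this quotient is a bundle over $\Mn/\Sigma_n$ with fiber $\TT^n$. For $n\geq2$, it is not the product $(\Mn/\Sigma_n)\times(\TT^n/\Sigma_n)$ described in the abstract of \cite{FBY1} and at the end of its section 8: that product is a manifold with non-empty boundary \cite{MOR}, while $\Rn/\Sigma_n$ has no boundary. This has no bearing on Theorem \ref{main}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHL}
L. V. Ahlfors, \emph{Bounded analytic functions}, Duke Math. J. \textbf{14} (1947), 1--11.

\bibitem{BK}
S. R. Bell and F. Kaleem, \emph{The structure of the semigroup of proper holomorphic mappings of a planar domain to the unit disc}, Comput. Methods Funct. Theory \textbf{8} (2008), 225--242.

\bibitem{BER}
C. Berge, \emph{Topological spaces}, Oliver and Boyd, Edinburgh, 1963.

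\bibitem{CON}
J. B. Conway, \emph{Functions of one complex variable II}, Graduate Texts in Mathematics, vol. 159, Springer, New York, 1995.

\bibitem{FIS}
S. D. Fisher, \emph{On Schwarz's lemma and inner functions}, Trans. Amer. Math. Soc. \textbf{138} (1969), 229--240.

\bibitem{FOR}
O. Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in Mathematics, vol. 81, Springer, New York, 1981.

\bibitem{FBY1}
M. Fortier Bourque and M. Younsi, \emph{Finitely connected domains, rational maps and Ahlfors functions}, preprint (2013), arXiv:1309.2885.

\bibitem{FBY2}
M. Fortier Bourque and M. Younsi, \emph{Rational Ahlfors functions}, Constr. Approx. \textbf{41} (2015), 157--183; arXiv:1307.5042.

\bibitem{GAB}
A. Gabard, \emph{Sur la repr\'esentation conforme des surfaces de Riemann \`a bord et une caract\'erisation des courbes s\'eparantes}, Comment. Math. Helv. \textbf{81} (2006), 945--964.

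\bibitem{JT1}
M. Jeong and M. Taniguchi, \emph{Bell representations of finitely connected planar domains}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2325--2328.

\bibitem{JT2}
M. Jeong and M. Taniguchi, \emph{The coefficient body of Bell representations of finitely connected planar domains}, J. Math. Anal. Appl. \textbf{295} (2004), 620--632.

\bibitem{KS}
M. Kummer and K. Shaw, \emph{The separating semigroup of a real curve}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{29} (2020), 79--96; arXiv:1707.08227.

\bibitem{MOR}
H. R. Morton, \emph{Symmetric products of the circle}, Proc. Cambridge Philos. Soc. \textbf{63} (1967), 349--352.

\end{thebibliography}

\end{document}
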